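\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,enumerate,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand\CA{\mathscr A}
\newcommand\FD{\mathfrak D}
\newcommand\BBC{\mathbb C}
\newcommand\BBN{\mathbb N}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pdeg}{pdeg}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{remarks}[equation]{Remarks}

\begin{document}

\title[Freeness via a dimension count]
{Freeness of multi-reflection arrangements\\ via a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

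\begin{abstract}
Hoge, Mano, R\"ohrle and Stump proved that the reflection arrangement of a
well-generated or imprimitive unitary reflection group is free for the
multiplicities $m\omega$ and $m\omega+1$, where $\omega$ records the orders of
the hyperplane stabilizers, and they determined the exponents. We give a short
algebraic proof of both of their theorems, including the strengthened forms.
The main step considers derivations with values in all irreducible
representations at once. Those of least degree satisfy a linear differential
equation, which gives one inequality between dimensions for each
representation, and these inequalities add up to an equality. No flat structure,
monodromy, category~$\mathcal O$ or addition-deletion is needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Free multi-arrangements go back to Ziegler~\cite{Zie}. The basic examples are
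the Coxeter arrangements with constant multiplicity, by a theorem of
Terao~\cite{Ter02} for which Yoshinaga~\cite{Yos} found a second proof. Hoge,
Mano, R\"ohrle and Stump~\cite{HMRS} carried this theorem over to two large
classes of unitary reflection groups. The purpose of this note is to prove their
results by elementary means.

\medskip

Throughout, $W\neq1$ is an irreducible unitary reflection group on
$V\cong\BBC^\ell$, with reflection arrangement~$\CA$, and
$\BBN=\{0,1,2,\ldots\}$. We write $W_H$ for the pointwise stabilizer of
$H\in\CA$ and $e_H$ for its order. The \emph{order multiplicity} is the function
$\omega(H)=e_H$, and the \emph{Coxeter number} is
$h=\frac1\ell\sum_{H\in\CA}e_H$. For $U$ in the set $\Irr(W)$ of isomorphism
classes of irreducible representations, let $n_1(U)\le\dots\le n_{\dim U}(U)$
be the degrees in which $U$ occurs in the coinvariant algebra. The group is
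\emph{well-generated} if $\ell$ reflections generate it or, equivalently
\cite[Thm.~5.5]{OS}, if $n_i(V)+n_{\ell+1-i}(V^*)=h$ for all~$i$.

\begin{theorem}[{\cite[Thm.~1.1]{HMRS}}]\label{thm:wg}
If $W$ is well-generated and $m\in\BBN$, then
\begin{enumerate}[(i)]
\item $(\CA,m\omega)$ is free, and all its exponents equal $mh$;
\item $(\CA,m\omega+1)$ is free, and its exponents are $mh+n_i(V^*)$,
$1\le i\le\ell$.
\end{enumerate}
\end{theorem}

The exponents in the second theorem are expressed through Malle's permutation
$\Psi$ of $\Irr(W)$, whose relevant properties are listed in
Section~\ref{ssec:groups}.

\begin{theorem}[{\cite[Thm.~1.2]{HMRS}}]\label{thm:imp}
If $W=G(r,p,\ell)$ and $m\in\BBN$, then
\begin{enumerate}[(i)]
\item $(\CA,m\omega)$ is free, and all its exponents equal $mh$;
\item $(\CA,m\omega+1)$ is free, and its exponents are
$mh+n_i(\Psi^{-m}(V^*))$, $1\le i\le\ell$.
\end{enumerate}
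\end{theorem}

In~\cite{HMRS}, Theorem~\ref{thm:wg} rests on Bessis's flat
derivations~\cite{Bes}, on the flat invariants of Kato, Mano and
Sekiguchi~\cite{KMS}, and on a Hodge filtration. Theorem~\ref{thm:imp} is proved
there separately, by binomial determinants and addition-deletion. Feigin, Wang
and Yoshinaga~\cite{FWY} later gave a direct proof for the imprimitive groups by
writing down bases as integrals. Abe, Enomoto, Feigin and Yoshinaga~\cite{AEFY}
obtained freeness uniformly for all~$W$. They deduce it from the work of Berest
and Chalykh~\cite{BC} on quasi-invariants, which relies on the semisimplicity of
category~$\mathcal O$ for the rational Cherednik algebra at integral parameters,
and thereby on the theory of the Knizhnik--Zamolodchikov (KZ)
functor~\cite{GGOR}.

\medskip

We work with the same modules as \cite{BC,AEFY}, but prove their freeness
directly. Call a multiplicity $\nu:\CA\to\BBN$ \emph{admissible} if it is
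$W$-invariant and $e_H$ divides $\nu(H)$ for all~$H$. Let $S$ be the ring of
polynomial functions on~$V$, choose $\alpha_H\in V^*$ with kernel~$H$, and put
\[
  \pi_H=1-\frac1{e_H}\sum_{w\in W_H}w\ \in\ \BBC[W].
\]
For $X\in\Irr(W)$, regard the elements of $S\otimes X$ as polynomial maps
$V\to X$, and define
\begin{align*}
  \FD_X(\nu)&=\big\{\theta\in S\otimes X \bigm|
     \alpha_H^{\nu(H)}\text{ divides }\pi_H\circ\theta
     \text{ for all }H\in\CA\big\},\\
  h_\nu(X)&=\frac1{\dim X}\sum_{H\in\CA}\nu(H)\rk(\pi_H|_X).
\end{align*}
On $V$, the element $\pi_H$ acts as a projection with kernel~$H$. Hence
$\FD_V(\nu)$ is the module of derivations of $(\CA,\nu)$, and
$h_{m\omega}(V)=mh$.

\begin{theorem}[cf.~\cite{BC}]\label{thm:count}
Let $\nu$ be admissible. For each $X\in\Irr(W)$, the $S$-module $\FD_X(\nu)$ has
a basis consisting of $\dim X$ homogeneous elements of degree $h_\nu(X)$. Their
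linear span is an irreducible $W$-module $\kappa_\nu(X)$. The map $\kappa_\nu$ is
a permutation of $\Irr(W)$, and $h_\nu(\kappa_\nu(X))=h_\nu(X)$.
\end{theorem}

The case $X=V$ is part~(i) of Theorems~\ref{thm:wg} and~\ref{thm:imp}. For
part~(ii) we show that $\kappa_\nu$ fixes $V$ in two situations: when $W$ is
well-generated and $\nu=m\omega$, and when $W=G(r,1,\ell)$. This also yields the
stronger statements \cite[Thms.~3.22 and~4.1]{HMRS}, which appear below as
Theorems~\ref{thm:wgstrong} and~\ref{thm:impstrong}.

\begin{remarks}
(i) The new ingredient is the proof of Theorem~\ref{thm:count} by the
inequalities~\eqref{eq:ineq}. It uses only that a solution of a linear
differential equation is determined by its initial value. We never have to
construct solutions, so we need neither the integrability of the KZ equation nor
the commutativity of the Dunkl operators. The bijectivity of $\kappa_\nu$ then
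takes the place of the flat structure, see Proposition~\ref{prop:fix}.

(ii) Several other ideas are borrowed, although we include their proofs. The
modules $\FD_X(\nu)$ and Lemma~\ref{lem:dunkl} are due to Berest and Chalykh, who
describe $\kappa_\nu$ as a KZ twist, and the link with multi-arrangements was made
in~\cite{AEFY}. Degrees and determinants of solutions of the KZ equation at
integral parameters were studied by Opdam~\cite{Opd}, see also~\cite{FV}. Obtaining
bases by differentiating a single invariant derivation is Yoshinaga's
method~\cite{Yos}, and is also the last step in~\cite[Sec.~3]{HMRS}. Our bases
for the imprimitive groups are modelled on those of~\cite{FWY}.
\end{remarks}

Section~\ref{sec:prelim} fixes notation and states the results that we quote.
Sections~\ref{sec:count}, \ref{sec:wg} and~\ref{sec:imp} contain the proofs of
Theorems~\ref{thm:count}, \ref{thm:wg} and~\ref{thm:imp}, in this order.

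\section{Preliminaries}\label{sec:prelim}

\subsection{Multi-arrangements and derivations}

Write $S=\BBC[x_1,\ldots,x_\ell]$, let $\partial_v$ be the derivative in the
direction $v\in V$, and let $\partial_i=\partial/\partial x_i$. We identify
$\Der_S$ with $S\otimes V$, so that $\theta(\alpha)=\alpha\circ\theta$ for
$\alpha\in V^*$. The degree $\pdeg\theta$ of a homogeneous polynomial or rational
map is the degree of its coordinates. For $\nu:\CA\to\BBN$, set
$|\nu|=\sum_H\nu(H)$, $Q(\CA,\nu)=\prod_H\alpha_H^{\nu(H)}$ and
\[
  \FD(\CA,\nu)=\big\{\theta\in\Der_S\bigm|
     \theta(\alpha_H)\in\alpha_H^{\nu(H)}S\text{ for all }H\in\CA\big\}.
\]
If this module is free, then $(\CA,\nu)$ is called \emph{free}, and the degrees
of a homogeneous basis are its \emph{exponents}.

\begin{theorem}[Saito's criterion, {\cite[Thm.~8]{Zie}}]\label{thm:saito}
Homogeneous elements $\theta_1,\ldots,\theta_\ell$ of $\FD(\CA,\nu)$ form a basis
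if and only if they are independent over~$S$ and $\sum_i\pdeg\theta_i=|\nu|$.
\end{theorem}

For a rational vector field $\delta=\sum g_i\partial_i$ and $\zeta\in S\otimes X$,
put $\nabla_\delta\zeta=\sum g_i\,\partial_i\zeta$. If $\delta$ and $\zeta$ are
homogeneous, then this has degree $\pdeg\delta+\pdeg\zeta-1$. If $\zeta\in\Der_S$
and $\zeta(\alpha)=\alpha^{n+1}g$ with $\alpha\in V^*$ and $g\in S$, then
\begin{equation}\label{eq:leibniz}
  (\nabla_\delta\zeta)(\alpha)=\delta(\zeta(\alpha))
  =\alpha^n\big((n+1)\,\delta(\alpha)\,g+\alpha\,\delta(g)\big).
\end{equation}

\subsection{Unitary reflection groups}\label{ssec:groups}

The group $W$ acts on maps $\theta:V\to X$ by
$(w\theta)(x)=w\,\theta(w^{-1}x)$. For $z\in\BBC[W]$, we distinguish $z\theta$,
which refers to this action, from the composition $z\circ\theta$. Each $\pi_H$ is
idempotent, and $w\pi_Hw^{-1}=\pi_{wH}$. Hence
\begin{equation}\label{eq:conj}
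  w(\pi_H\circ\theta)=\pi_{wH}\circ(w\theta).
\end{equation}
Let $\nu$ be admissible. By~\eqref{eq:conj}, the graded module $\FD_X(\nu)$ is
$W$-stable. It is non-zero, as it contains $Q(\CA,\nu)\otimes X$. The element
$\sum_H\nu(H)\pi_H$ is central, and taking traces shows that it acts on
$X\in\Irr(W)$ as the scalar $h_\nu(X)$.

In suitable coordinates, $W_H$ multiplies $x_1=\alpha_H$ by the $e_H$-th roots of
unity and fixes $x_2,\ldots,x_\ell$. So $\alpha_H^{\nu(H)}$ is $W_H$-invariant,
and for a non-zero rational function~$g$,
\begin{equation}\label{eq:order}
  g\text{ is $W_H$-invariant}\quad\Longrightarrow\quad
  e_H\text{ divides the order of $g$ along }H.
\end{equation}
Since $e_H\ge2$, applying this to $g=\zeta(\alpha_H)/\alpha_H$ for an invariant
derivation $\zeta$ gives
\begin{equation}\label{eq:plusone}
  \FD(\CA,\nu)^W\subseteq\FD(\CA,\nu+1).
\end{equation}

We quote two classical facts. The ring $S^W$ is generated by homogeneous
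polynomials $f_1,\ldots,f_\ell$ with $\deg f_i=n_i(V)+1$, whose Jacobian is a
non-zero constant times $J=\prod_H\alpha_H^{e_H-1}$ \cite[Thm.~6.42]{OT}. The
simple arrangement $(\CA,1)$ is free with exponents $n_i(V^*)$, by Terao's
theorem \cite{Ter80}, \cite[Thm.~6.60]{OT}.

The following properties of~$\Psi$ serve only to rewrite explicit integers in the
notation of Theorem~\ref{thm:imp}(ii). Note that $h_\omega(U)=h_\omega(U^*)$ is the
scalar by which the sum of $1-s$ over all reflections $s$ acts on~$U$.
\begin{enumerate}[(P1)]
\item For $U\in\Irr(W)$, one has $h_\omega(\Psi(U))=h_\omega(U)$ and
\[
  n_i(U)+n_{\dim U+1-i}(\Psi(U^*))=h_\omega(U),
\]
see \cite[Thm.~6.5]{Mal} and \cite[\S\S1.5, 2.8]{GG}.
\item If $W$ is well-generated, then $\Psi(V^*)=V^*$ \cite[Cor.~4.9]{Mal}.
\item If $W=G(dp,p,\ell)$ with $d,p,\ell\ge2$, then $\Psi^p(V^*)=V^*$, and for
$0\le t<p$ the numbers $n_i(\Psi^t(V^*)^*)$ are, up to order,
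\[
  d\big(t(\ell-1)+\ell\big)-1\qquad\text{and}\qquad
  d(jp-t)-1\quad(1\le j\le\ell-1),
\]
see \cite[Sec.~3]{GG}.
\end{enumerate}

\section{Proof of Theorem~\ref{thm:count}}\label{sec:count}

Fix an admissible multiplicity~$\nu$. For $v\in V$, consider the Dunkl
operator~\cite{DO}
\[
  T_v\theta=\partial_v\theta
   -\sum_{H\in\CA}\nu(H)\frac{\alpha_H(v)}{\alpha_H}\,\pi_H\theta .
\]
It lowers degrees by one. The only other property we need is the following, taken
from \cite[Sec.~3.2]{BC}.

\begin{lemma}\label{lem:dunkl}
The operator $T_v$ maps $\FD_X(\nu)$ to itself.
\end{lemma}

\begin{proof}
As $W_H$ fixes $H$ pointwise, every $\varphi\in S\otimes X$ satisfies
\begin{equation}\label{eq:cong}
  \pi_H\varphi\equiv\pi_H\circ\varphi\pmod{\alpha_H}.
\end{equation}
Let $\theta\in\FD_X(\nu)$. By~\eqref{eq:cong}, $\alpha_H$ divides $\pi_H\theta$
whenever $\nu(H)>0$, so every term of $T_v\theta$ is polynomial.

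Fix $H$, put $\alpha=\alpha_H$ and $n=\nu(H)$, and write
$\pi_H\circ\theta=\alpha^n\varphi$. A term of $T_v\theta$ indexed by $K\ne H$
satisfies the divisibility condition at~$H$, because $\pi_K\theta\in\FD_X(\nu)$
and $\alpha_K$ is prime to~$\alpha$. For the other two terms, \eqref{eq:conj} and
the $W_H$-invariance of $\alpha^n$ give
\[
  \pi_H\circ\Big(\partial_v\theta-n\frac{\alpha(v)}{\alpha}\pi_H\theta\Big)
  =\alpha^n\Big(\partial_v\varphi
     +n\,\alpha(v)\,\frac{\varphi-\pi_H\varphi}{\alpha}\Big).
\]
The last fraction is polynomial by~\eqref{eq:cong}, since
$\pi_H\circ\varphi=\varphi$.
\end{proof}

For each $X\in\Irr(W)$, choose an irreducible $W$-submodule of the non-zero
component of $\FD_X(\nu)$ of least degree, and let $U=\kappa(X)\in\Irr(W)$ be its
isomorphism type. The embedding of~$U$ has the form $u\mapsto Y_X(\cdot)u$ for a
non-zero homogeneous polynomial map $Y_X:V\to\Hom(U,X)$ satisfying
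\begin{equation}\label{eq:equiv}
  w\,Y_X(x)=Y_X(wx)\,w\qquad(w\in W,\ x\in V).
\end{equation}
By Lemma~\ref{lem:dunkl}, $T_v$ annihilates the component of least degree. In
other words, $Y_X$ solves the KZ equation
\begin{equation}\label{eq:kz}
  \partial_vY_X=Y_X\,\Omega_v,\qquad
  \Omega_v=\sum_{H\in\CA}\nu(H)\frac{\alpha_H(v)}{\alpha_H}\,\pi_H|_U .
\end{equation}
The point is that $\Omega_v$ depends on $U$ but not on~$X$.

\begin{lemma}\label{lem:onto}
Let $U\in\Irr(W)$, let $X_1,\ldots,X_k$ be the distinct elements of
$\kappa^{-1}(U)$, and put $Y=(Y_{X_1},\ldots,Y_{X_k})$. If $x_0\in V$ lies on no
hyperplane of~$\CA$, then
\[
  Y(x_0):U\longrightarrow X_1\oplus\dots\oplus X_k
\]
is surjective.
\end{lemma}

\begin{proof}
Let $\lambda$ be a linear form on $\bigoplus X_i$ that vanishes on the image of
$Y(x_0)$. The polynomial map $y=\lambda Y:V\to U^*$ satisfies $y(x_0)=0$ and
$\partial_vy=y\,\Omega_v$ for all~$v$. If $y$ had finite order $n\ge1$ at~$x_0$,
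then some $\partial_vy$ would have order $n-1$ there, whereas $y\,\Omega_v$ has
order at least~$n$. So $y=0$, that is, $\lambda$ vanishes on the span of all
$Y(x)u$ with $x\in V$ and $u\in U$.

By~\eqref{eq:equiv} this span is a $W$-submodule, and its projection to each
$X_i$ is non-zero. The $X_i$ are irreducible and pairwise non-isomorphic, so the
span is all of $\bigoplus X_i$. Hence $\lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
By Lemma~\ref{lem:onto},
\begin{equation}\label{eq:ineq}
  \sum_{X\in\kappa^{-1}(U)}\dim X\ \le\ \dim U
  \qquad\text{for every }U\in\Irr(W).
\end{equation}
Summed over~$U$, both sides become $\sum_{X\in\Irr(W)}\dim X$. So each of these
inequalities is an equality. In particular no fibre of $\kappa$ is empty, so
$\kappa$ is a permutation, and $\dim\kappa(X)=\dim X$. Thus $Y_X$ is a square
matrix, and $\det Y_X\ne0$ by Lemma~\ref{lem:onto}.

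Next we determine the degree. By Euler's identity and~\eqref{eq:kz},
\[
  (\pdeg Y_X)\,Y_X=\sum_ix_i\,\partial_iY_X
  =Y_X\sum_{H\in\CA}\nu(H)\,\pi_H|_{\kappa(X)},
\]
so $\pdeg Y_X=h_\nu(\kappa(X))$. The determinant of any $\dim X$ elements of
$\FD_X(\nu)$ is divisible by
\[
  Q_X=\prod_{H\in\CA}\alpha_H^{\nu(H)\rk(\pi_H|_X)},
\]
as one sees for each $H$ in a basis of~$X$ that diagonalizes $\pi_H$. Since
$\deg Q_X=h_\nu(X)\dim X$ and $\det Y_X\neq0$, it follows that
$h_\nu(\kappa(X))\ge h_\nu(X)$. Summed over~$X$, the two sides again agree, so
equality holds for every~$X$.

Consequently $\det Y_X$ is a non-zero constant times $Q_X$. By Cramer's rule and
the divisibility just noted, each element of $\FD_X(\nu)$ is an $S$-linear
combination of the columns of~$Y_X$. These columns therefore form a basis. Their
span is the whole component of least degree, so $\kappa_\nu=\kappa$ does not
depend on the choices made.
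\end{proof}

The next statement supplies the invariant derivations used in the remaining
sections.

\begin{corollary}\label{cor:zeta}
For $X\in\Irr(W)$, we have $\kappa_\nu(X)=V$ if and only if $\FD_X(\nu)$ contains
a $W$-invariant element $\zeta\ne0$ of degree $h_\nu(X)+1$. In that case $\zeta$
is unique up to a scalar, and $\partial_1\zeta,\ldots,\partial_\ell\zeta$ is an
$S$-basis of $\FD_X(\nu)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:count}, the component of degree $h_\nu(X)+1$ is
$V^*\otimes\kappa_\nu(X)$. Schur's lemma gives the equivalence and the uniqueness.
As $\zeta$ is invariant, $\pi_H\zeta=0$ for all~$H$, and so
$\partial_v\zeta=T_v\zeta\in\FD_X(\nu)$. Hence $v\mapsto\partial_v\zeta$ is a
non-zero equivariant map from $V$ to the component of least degree. Both are
irreducible, so this map is an isomorphism.
\end{proof}

\subsection{An example}

The permutation $\kappa_\nu$ may move~$V$. Let $W=G(4,2,2)$, for which $h=6$ and
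$Q(\CA,\omega)=x^2y^2(x^4-y^4)^2$. Since $x^6-5x^2y^4+4xy^5$ is divisible by
$(x-y)^2$, the derivations
\[
  (x^6-5x^2y^4)\,\partial_x-4xy^5\,\partial_y,\qquad
  -4x^5y\,\partial_x+(y^6-5x^4y^2)\,\partial_y
\]
lie in $\FD(\CA,\omega)$. Their determinant is $-5\,Q(\CA,\omega)$, so they form a
basis. The scalar matrix $\sqrt{-1}\in W$ multiplies both of them by
$-\sqrt{-1}$, and therefore $\kappa_\omega(V)\ne V$.

\section{Proof of Theorem~\ref{thm:wg}}\label{sec:wg}

Let $W$ be well-generated. Since $n_1(V^*)=1$, we have $\deg f_\ell=h$, and this
is the only use we make of the hypothesis. Let $D=\partial/\partial f_\ell$ be the
\emph{primitive vector field}, that is, the rational vector field on~$V$ with
$D(f_\ell)=1$ and $D(f_i)=0$ for $i<\ell$. It is $W$-invariant and homogeneous of
degree $1-h$, and $JD\in\Der_S$ by Cramer's rule.

The local computation in the next lemma is of a familiar kind, compare
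\cite[Sec.~3]{HMRS} and \cite[Sec.~4]{AEFY}.

\begin{lemma}\label{lem:descent}
Let $k\ge1$, and let $X\in\Irr(W)$ satisfy $h_\omega(X)=h$. If $\zeta$ is a
non-zero invariant of degree $kh+1$ in $\FD_X(k\omega)$, then $\nabla_D\zeta$ is a
non-zero invariant of degree $(k-1)h+1$ in $\FD_X((k-1)\omega)$.
\end{lemma}

\begin{proof}
The rational map $\eta=\nabla_D\zeta$ is invariant and has the stated degree. By
Corollary~\ref{cor:zeta}, the $\partial_i\zeta$ form a basis of $\FD_X(k\omega)$.
Hence $\eta\ne0$ and $J\eta\in\FD_X(k\omega)$.

Fix $H\in\CA$. The order of $\pi_H\circ\eta$ along $H$ is at least
$ke_H-(e_H-1)>(k-1)e_H$. The map $(1-\pi_H)\circ\eta$ is $W_H$-invariant and takes
its values in $X^{W_H}$, so its coordinates are $W_H$-invariant functions. Their
order along~$H$ exceeds $-e_H$, and is therefore non-negative
by~\eqref{eq:order}. Thus $\eta$ has no poles and lies in $\FD_X((k-1)\omega)$.
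\end{proof}

\begin{proposition}\label{prop:fix}
We have $\kappa_{m\omega}(V)=V$ for all $m\in\BBN$.
\end{proposition}

\begin{proof}
The permutation $\kappa_0$ is the identity, because $\FD_X(0)=S\otimes X$. Let
$m\ge1$. By Theorem~\ref{thm:count} there is an $X$ with $\kappa_{m\omega}(X)=V$,
and it satisfies $h_\omega(X)=h$. By Corollary~\ref{cor:zeta} and
Lemma~\ref{lem:descent}, $\kappa_{k\omega}(X)=V$ implies
$\kappa_{(k-1)\omega}(X)=V$ for $k\ge1$. After $m$ steps we reach
$X=\kappa_0(X)=V$.
\end{proof}

By Corollary~\ref{cor:zeta}, $\FD(\CA,m\omega)$ now contains an invariant
$\zeta_m\ne0$ of degree $mh+1$, unique up to a scalar. Lemma~\ref{lem:descent}
allows us to normalize so that $\zeta_0=E=\frac1h\sum x_i\partial_i$ and
$\nabla_D\zeta_m=\zeta_{m-1}$. So $\zeta_m$ is the derivation denoted by
$\nabla_D^{-m}(E)$ in~\cite{HMRS}.

\begin{theorem}\label{thm:wgstrong}
Let $W$ be well-generated and $m\in\BBN$. Let $\mu:\CA\to\{0,1\}$, and assume that
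$\FD(\CA,\mu)$ has a homogeneous basis $\theta_1,\ldots,\theta_\ell$. Then the
derivations $\nabla_{\theta_i}\zeta_m$ form a basis of $\FD(\CA,m\omega+\mu)$, and
their degrees are $mh+\pdeg\theta_i$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:wg}]
Apply Theorem~\ref{thm:wgstrong} to $\mu=0$, whose exponents are all zero, and to
$\mu=1$, whose exponents are the $n_i(V^*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wgstrong}]
By~\eqref{eq:plusone} we have $\zeta_m\in\FD(\CA,m\omega+1)$, so
\eqref{eq:leibniz} shows that $\nabla_{\theta_i}\zeta_m\in\FD(\CA,m\omega+\mu)$.
These derivations are independent over~$S$, because both the $\theta_i$ and the
$\partial_j\zeta_m$ are. Their degrees $mh+\pdeg\theta_i$ add up to
$\ell mh+|\mu|=|m\omega+\mu|$, and Theorem~\ref{thm:saito} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:imp}}\label{sec:imp}

We obtain Theorem~\ref{thm:imp} from the following result, in which the coordinate
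hyperplanes may carry different multiplicities.

\begin{theorem}\label{thm:impstrong}
Let $r,\ell\ge2$ and $m,m_1,\ldots,m_\ell\in\BBN$. Assume that $m_i=qr+1+b_i$ with
$0\le b_i<r$ and an integer $q\ge-1$ independent of~$i$. Put $a=(\ell-1)r$ and
$c=ma+qr+1$. Then the multi-arrangement defined by
\[
  x_1^{m_1}\cdots x_\ell^{m_\ell}\prod_{i<j}(x_i^r-x_j^r)^n
\]
is free for $n\in\{2m,2m+1\}$, and its exponents are
\begin{enumerate}[(i)]
\item $ma+m_1,\ldots,ma+m_\ell$ if $n=2m$;
\item $c+\sum_ib_i$ and $c+r,c+2r,\ldots,c+(\ell-1)r$ if $n=2m+1$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:imp}]
Part~(i) is Theorem~\ref{thm:count} for $X=V$. If $p\in\{1,r\}$ or $\ell=1$, then
$W$ is well-generated, and (ii) follows from Theorem~\ref{thm:wg} and~(P2).

Otherwise $r=dp$ with $d,p,\ell\ge2$. Here $e_H=d$ on the coordinate hyperplanes
and $e_H=2$ on the others, so $h=(\ell-1)r+d$. Write $m=qp+s$ with $0\le s<p$. The
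multiplicity $m\omega+1$ is the case $m_i=dm+1$ of
Theorem~\ref{thm:impstrong}(ii), with $b_i=ds$ and $c=mh-ds+1$. It is therefore
free, and its exponents are obtained by adding $mh$ to the numbers
\begin{equation}\label{eq:list}
  (\ell-1)ds+1\qquad\text{and}\qquad jr-ds+1\quad(1\le j\le\ell-1).
\end{equation}
Now let $t=p-1-s$ and $U=\Psi^t(V^*)^*$. Then $\Psi(U^*)=\Psi^{-m}(V^*)$ by~(P3),
and $h_\omega(U)=h$ by~(P1). By (P1) and~(P3), the numbers
$n_i(\Psi^{-m}(V^*))$ are thus
\begin{align*}
  h-d\big(t(\ell-1)+\ell\big)+1&=(\ell-1)ds+1,\\
  h-d(jp-t)+1&=(\ell-j)r-ds+1\qquad(1\le j\le\ell-1).
\end{align*}
This is the list~\eqref{eq:list}.
\end{proof}

\subsection{The permutation $\kappa_\nu$ for $G(r,1,\ell)$}

We begin with a lemma valid for every~$W$. Its counterpart for KZ twists is
\cite[Cor.~3.8(vi)]{Opd}.

\begin{lemma}\label{lem:local}
If $\nu$ is admissible and $H\in\CA$, then $\kappa_\nu(V)$ and $V$ are isomorphic
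as $W_H$-modules.
\end{lemma}

\begin{proof}
Let $Y_V$ be as in Section~\ref{sec:count}. The matrix
$Y'=\alpha_H^{-\nu(H)}\pi_HY_V+(1-\pi_H)Y_V$ is polynomial and
satisfies~\eqref{eq:equiv} for $w\in W_H$. Its determinant is a non-zero constant
times $Q(\CA,\nu)/\alpha_H^{\nu(H)}$. So if $x\in H$ lies on no other hyperplane,
then $Y'(x)$ is the required isomorphism.
\end{proof}

\begin{proposition}\label{prop:monomial}
If $W=G(r,1,\ell)$ with $r,\ell\ge2$, then $\kappa_\nu(V)=V$ for every
admissible~$\nu$.
\end{proposition}

\begin{proof}
Let $U=\kappa_\nu(V)$. By Lemma~\ref{lem:local}, each reflection of~$W$ acts on~$U$
as a reflection with the same eigenvalues. Let $t_i\in W$ multiply the $i$-th
coordinate by $\exp(2\pi\sqrt{-1}/r)$. The lines $L_i=(t_i-1)U$ are permuted
by~$W$ in the same way as the coordinate axes. As $U$ is irreducible of
dimension~$\ell$, we get $U=L_1\oplus\dots\oplus L_\ell$.

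For $j\ne1$, we have $(t_j-1)L_1\subseteq L_1\cap L_j=0$. A transposition
$\sigma=(j\,k)$ with $j,k\ne1$ exchanges $L_j$ and~$L_k$, so the line
$(\sigma-1)U$ lies in $L_j+L_k$. Hence
$(\sigma-1)L_1\subseteq L_1\cap(L_j+L_k)=0$. These elements and $t_1$ generate the
stabilizer of~$L_1$, which therefore acts on $L_1$ by the same character as on the
first coordinate axis. Both $U$ and $V$ are induced from this character.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:impstrong}}

Take $W=G(r,1,\ell)$. Let $\nu$ equal $(q+1)r$ on the $\ell$ coordinate hyperplanes
and $2m$ on the $\ell a/2$ others. Then $\nu$ is admissible and
$h_\nu(V)+1=c+r$. Proposition~\ref{prop:monomial}, Corollary~\ref{cor:zeta}
and~\eqref{eq:plusone} provide an invariant $\zeta\in\FD(\CA,\nu+1)$ of degree
$c+r$ with independent partial derivatives. In particular
$\delta\mapsto\nabla_\delta\zeta$ preserves independence. Invariance under the
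diagonal matrices gives
\[
  \zeta(x_j)\in x_j^{(q+1)r+1}\,\BBC[x_1^r,\ldots,x_\ell^r].
\]

(i) Put $\delta_i=x_i^{b_i+1-r}\partial_i$. The operator $x_i^{1-r}\partial_i$
preserves $\BBC[x_1^r,\ldots,x_\ell^r]$. Hence $\delta_i(\zeta(x_j))$ lies in
$x_j^{(q+1)r+1}S$ if $j\ne i$, and in $x_j^{qr+1+b_j}S$ if $j=i$. In both cases it
lies in $x_j^{m_j}S$. So $\nabla_{\delta_i}\zeta$ is polynomial and satisfies the
conditions at the coordinate hyperplanes. By~\eqref{eq:leibniz} it satisfies the
conditions for $n=2m$ at the other hyperplanes, along which $\delta_i$ has no pole.
These $\ell$ derivations are independent and have degrees $c+b_i=ma+m_i$. The sum
$\ell ma+\sum m_i$ is the degree of the defining polynomial, so they form a basis
by Theorem~\ref{thm:saito}.

(ii) Consider the vector fields
\[
  \eta_0=x_1^{b_1}\cdots x_\ell^{b_\ell}\sum_ix_i^{1-r}\partial_i,\qquad
  \eta_k=\sum_ix_i^{(k-1)r+1}\partial_i\quad(1\le k\le\ell-1).
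\]
They are independent by Vandermonde's determinant. They are $S$-linear
combinations of the~$\delta_i$, so each $\nabla_{\eta_k}\zeta$ is polynomial and
satisfies the conditions at the coordinate hyperplanes. If
$\alpha=x_i-\varepsilon x_j$ with $i\neq j$ and $\varepsilon^r=1$, then
$\eta_k(\alpha)$ vanishes along $\ker\alpha$. By~\eqref{eq:leibniz},
$\alpha^{2m+1}$ thus divides $(\nabla_{\eta_k}\zeta)(\alpha)$. The degree of
$\nabla_{\eta_k}\zeta$ is $c+\sum b_i$ for $k=0$ and $c+kr$ for $k\ge1$. The sum of
these degrees exceeds the sum in~(i) by $\ell a/2$, the number of non-coordinate
hyperplanes. Theorem~\ref{thm:saito} completes the proof. \qed

\begin{remark}
With one more quoted fact, we also recover the theorem of~\cite{AEFY} that
$(\CA,\nu+1)$ is free for every $W$ and every admissible~$\nu$. Let
$U=\kappa_\nu(V)$. By \cite[Lem.~2.1, Prop.~2.4]{Opd}, $(S\otimes U)^W$ contains
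$S$-independent homogeneous elements $\varphi_1,\ldots,\varphi_\ell$ of degrees
$n_i(U^*)$, and the sum of these degrees depends only on the restrictions of~$U$ to
the groups~$W_H$. By Lemma~\ref{lem:local} the sum is $\sum n_i(V^*)=|\CA|$. The
derivations $Y_V\varphi_i$ are independent, and they lie in $\FD(\CA,\nu+1)$
by~\eqref{eq:plusone}. By Theorem~\ref{thm:saito} they form a basis, of degrees
$|\nu|/\ell+n_i(U^*)$.
\end{remark}

\begin{thebibliography}{GGOR03}

\bibitem[AEFY21]{AEFY}
T.~Abe, N.~Enomoto, M.~Feigin, and M.~Yoshinaga,
\emph{Free reflection multiarrangements and quasi-invariants},
arXiv:2112.06738.

\bibitem[BC11]{BC}
Yu.~Berest and O.~Chalykh,
\emph{Quasi-invariants of complex reflection groups},
Compos. Math. \textbf{147} (2011), 965--1002; arXiv:0912.4518.

\bibitem[Bes15]{Bes}
D.~Bessis,
\emph{Finite complex reflection arrangements are $K(\pi,1)$},
Ann. of Math. (2) \textbf{181} (2015), 809--904.

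\bibitem[DO03]{DO}
C.~F. Dunkl and E.~M. Opdam,
\emph{Dunkl operators for complex reflection groups},
Proc. London Math. Soc. (3) \textbf{86} (2003), 70--108.

\bibitem[FV01]{FV}
G.~Felder and A.~P. Veselov,
\emph{Action of Coxeter groups on $m$-harmonic polynomials and KZ equations},
arXiv:math/0108012.

\bibitem[FWY23]{FWY}
M.~Feigin, Z.~Wang, and M.~Yoshinaga,
\emph{Integral expressions for derivations of multiarrangements},
arXiv:2309.01287.

\bibitem[GG12]{GG}
I.~Gordon and S.~Griffeth,
\emph{Catalan numbers for complex reflection groups},
Amer. J. Math. \textbf{134} (2012), 1491--1502; arXiv:0912.1578.

\bibitem[GGOR03]{GGOR}
V.~Ginzburg, N.~Guay, E.~Opdam, and R.~Rouquier,
\emph{On the category $\mathcal O$ for rational Cherednik algebras},
Invent. Math. \textbf{154} (2003), 617--651.

\bibitem[HMRS19]{HMRS}
T.~Hoge, T.~Mano, G.~R\"ohrle, and C.~Stump,
\emph{Freeness of multi-reflection arrangements via primitive vector fields},
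Adv. Math. \textbf{350} (2019), 63--96; arXiv:1703.08980.

\bibitem[KMS20]{KMS}
M.~Kato, T.~Mano, and J.~Sekiguchi,
\emph{Flat structure on the space of isomonodromic deformations},
SIGMA \textbf{16} (2020), Paper No.~110.

\bibitem[Mal99]{Mal}
G.~Malle,
\emph{On the rationality and fake degrees of characters of cyclotomic algebras},
J. Math. Sci. Univ. Tokyo \textbf{6} (1999), 647--677.

\bibitem[Opd98]{Opd}
E.~M. Opdam,
\emph{Complex reflection groups and fake degrees},
arXiv:math/9808026.

\bibitem[OS80]{OS}
P.~Orlik and L.~Solomon,
\emph{Unitary reflection groups and cohomology},
Invent. Math. \textbf{59} (1980), 77--94.

\bibitem[OT92]{OT}
P.~Orlik and H.~Terao,
\emph{Arrangements of hyperplanes},
Grundlehren Math. Wiss., vol.~300, Springer, 1992.

\bibitem[Ter80]{Ter80}
H.~Terao,
\emph{Free arrangements of hyperplanes and unitary reflection groups},
Proc. Japan Acad. Ser. A \textbf{56} (1980), 389--392.

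\bibitem[Ter02]{Ter02}
H.~Terao,
\emph{Multiderivations of Coxeter arrangements},
Invent. Math. \textbf{148} (2002), 659--674.

\bibitem[Yos02]{Yos}
M.~Yoshinaga,
\emph{The primitive derivation and freeness of multi-Coxeter arrangements},
Proc. Japan Acad. Ser. A \textbf{78} (2002), 116--119.

\bibitem[Zie89]{Zie}
G.~M. Ziegler,
\emph{Multiarrangements of hyperplanes and their freeness},
Singularities (Iowa City, 1986), Contemp. Math., vol.~90,
Amer. Math. Soc., 1989, pp.~345--359.

\end{thebibliography}

\end{document}
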